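\documentclass[prd,onecolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\kb}{\bar k}
\newtheorem{result}{Result}

\begin{document}

\title{Complete scalar spectrum of extended Bose-Einstein condensate dark matter in $f(Q)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the short-wavelength stability of Extended Bose-Einstein Condensate (EBEC) dark matter, $p=\alpha\rho+\beta\rho^2$, in $f(Q)$ gravity. The power-law version of this model fits late-time data and has been reported to be stable because the sound speed of the fluid is real. The theory, however, has two further scalar modes. We solve all the linear scalar constraints and obtain the speeds of these modes in closed form, for any nonlinear $f$, any set of perfect fluids, and any connection of the coincident branch. The speeds depend on a connection function that the Friedmann equations leave free. With the connection used in the original model, the best fit has a gradient instability at every redshift $z\geq0$, with squared speed $-0.13$ today. We then construct a connection that leaves the Hubble function, and hence the fit, unchanged and removes this instability at all times. For general $f$, no connection of the branch can do so if the universe approaches a nondegenerate de Sitter state with $\rho+p>0$ and a positive limiting value of $\dot p/\dot\rho$. Finally, whenever the two extra modes have distinct positive speeds, exactly one of them is a ghost. The ghost of $f(Q)$ gravity, which was expected to be hidden by strong coupling on this branch, is therefore present in the linear spectrum.
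\end{abstract}

\maketitle

\textbf{Keywords:} $f(Q)$ gravity, Bose-Einstein condensate, dark matter, cosmological perturbations, and stability.

\section{Introduction}\label{sec1}

Most of the energy in the universe resides in dark matter and dark energy, and neither has been identified. If dark matter consists of light bosons, it may form a Bose-Einstein condensate, whose two-body repulsion produces a pressure proportional to $\rho^2$ \cite{BH}. Adding a linear term for uncondensed matter gives the Extended Bose-Einstein Condensate (EBEC) equation of state $p=\alpha\rho+\beta\rho^2$ \cite{MA}.

Dark energy may in turn be geometric, as in $f(Q)$ gravity, where $Q$ is the non-metricity scalar \cite{CGR,BHKP}. Bhat, Solanki, and Sahoo \cite{BSS} combined a power-law $f(Q)$ with interacting EBEC dark matter. They derived $H(z)$, fitted it to cosmic chronometers and Pantheon+SH0ES, and found a transition from deceleration to de Sitter expansion. From $\partial p/\partial\rho>0$ they concluded that this evolution is stable. Related fluids have since been studied in \cite{Sol,Gho}.

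The fluid sound speed tests only one scalar mode. On the coincident branch, where $Q=6H^2$, gravity supplies two more \cite{BHKP}. Gomes \textit{et al.} \cite{GBJK} and Heisenberg, Hohmann, and Kuhn \cite{HHK} showed that this branch is strongly coupled, and found a ghost on a different branch. Ref.~\cite{HHK} concludes that on the strongly coupled branches the ghost can be avoided. The recent analysis \cite{BJK} expects it to lie among the modes that are missing at linear order. The calculation closest to ours is that of Zhao \cite{Zhao}, who derived the quadratic action in unitary gauge for one connection of the coincident branch, found a degenerate kinetic matrix, and stopped before solving the remaining constraint. A ghost on all flat branches is known for a related theory, in which a non-minimally coupled scalar has its own kinetic term \cite{STG}. To our knowledge, the speeds and energy signs of the two extra modes of $f(Q)$ gravity have not been determined on the coincident branch.

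We compute them here, and thereby replace the sound speed test of \cite{BSS} by a test of every linear scalar mode. Section~\ref{sec2} fixes the geometric setting, and section~\ref{sec3} lists the EBEC backgrounds that have a transition. Section~\ref{sec4} derives the spectrum for arbitrary $f$ (Results~\ref{r1} and \ref{r2}). Section~\ref{sec5} applies it to EBEC dark matter (Results~\ref{r3}--\ref{r5}). Section~\ref{sec6} summarizes the findings and their limits.

\section{The Geometric Setting of $f(Q)$ Theory}\label{sec2}

A flat, torsion-free connection can be written in terms of four functions $\xi^\varrho$ as $\hat\Gamma^\sigma{}_{\mu\nu}=(\partial x^\sigma/\partial\xi^\varrho)\,\partial_\mu\partial_\nu\xi^\varrho$. With $8\pi G=1$, the action is
\begin{equation}\label{act}
S=\int\left[\tfrac12 f(Q)+\mathcal L_m\right]\sqrt{-g}\,d^4x .
\end{equation}
Matter couples only to the metric. As in \cite{BSS}, general relativity corresponds to $f=-Q$. The scalar $Q$ is related to the Ricci scalar of the metric by the standard identity \cite{CGR}
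\begin{equation}\label{QR}
Q=-R-\mathcal D_\sigma J^\sigma,\qquad
J^\sigma=Q^\sigma-\tilde Q^\sigma=\frac1g\,\partial_\mu(g\,g^{\sigma\mu})-g^{\sigma\nu}\hat\Gamma^\mu{}_{\mu\nu}+g^{\mu\nu}\hat\Gamma^\sigma{}_{\mu\nu},
\end{equation}
where $\mathcal D$ is the Levi-Civita derivative.

The coincident branch of flat FLRW cosmology is \cite{DHK,GBJK}
\begin{equation}
ds^2=-dt^2+a^2(t)\,d\bm x^2,\qquad \xi^0=\bar\xi(t),\qquad \xi^i=x^i .
\end{equation}
Its only nonzero connection coefficient is
\begin{equation}
\Gamma(t)\equiv\hat\Gamma^0{}_{00}=\ddot{\bar\xi}/\dot{\bar\xi}.
\end{equation}
Ref.~\cite{BSS} imposes the coincident gauge in cosmic time, which means $\Gamma=0$. Imposing it in conformal time means $\Gamma=-H$. Since $t$ is proper time, different functions $\Gamma$ describe different geometries.

For every $\Gamma$ one has $Q=6H^2$, and the connection equation holds identically. Let $\rho$ and $P$ be the total density and pressure in the field equations, and put $F=-f_Q$ and $W=\rho+P$. The Friedmann equations read
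\begin{equation}\label{fr}
\rho=\tfrac12f-Qf_Q,\qquad 2\frac{d}{dt}(FH)=-W .
\end{equation}
They do not contain $\Gamma$.

All background functions are assumed smooth. We call a background \emph{regular} if $H>0$ and $F$, $\dot F$, and $W$ are nonzero. The condition $\dot F\neq0$ says that $f_{QQ}\neq0$ and $\dot H\neq0$. With $q$ the deceleration parameter, we define
\begin{gather}
\epsilon=-\frac{\dot H}{H^2}=1+q,\qquad \kappa=\frac{f_Q}{f_Q+2Qf_{QQ}},\qquad \lambda=\frac{3H+\Gamma}{4H},\nonumber\\
m=\frac{\dot F}{2},\qquad \mu=\frac{\dot F}{F},\qquad \nu=3H+\frac{\ddot F}{\dot F},\qquad D=\frac{8FH}{3W}.\label{defs}
\end{gather}
Equations \eqref{fr} imply $\dot\rho=-3HW$ and
\begin{equation}\label{ids}
\kappa=-\frac{2F\dot H}{W},\qquad D=\frac{4\kappa}{3\epsilon H},\qquad \kappa-1=\frac{2H\dot F}{W}=\frac34D\mu .
\end{equation}
The logarithmic derivative of $\dot F=(\kappa-1)W/2H$ then gives
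\begin{equation}\label{nu}
\nu=H\left(\epsilon-3\frac{\dot P}{\dot\rho}\right)+\frac{\dot\kappa}{\kappa-1}.
\end{equation}

\section{EBEC Dark Matter and the Expansion History}\label{sec3}

The model of \cite{BSS} is
\begin{equation}\label{model}
f=\gamma\left(\frac{Q}{Q_0}\right)^n,\qquad p=\alpha\rho+\beta\rho^2,\qquad \dot\rho+3H(\rho+p)=3b^2H\rho .
\end{equation}
We take $\rho>0$, $\beta>0$, and $n\neq0,\frac12,1$. Because \eqref{fr} already implies $\dot\rho=-3HW$, the exchange term is consistent only if it contributes to the gravitating pressure, as a creation pressure does \cite{CLW}. Thus
\begin{equation}\label{P}
P=p-b^2\rho,\qquad W=\rho(\eta+\beta\rho),\qquad \eta=\alpha+1-b^2 .
\end{equation}
The first Friedmann equation gives $\rho\propto H^{2n}$ and $F=2n\rho/[(2n-1)Q]$. The continuity equation is linear in $1/\rho$. For $\eta\neq0$ it yields
\begin{equation}\label{Hz}
H(z)=H_0\left[s+(1-s)(1+z)^{-3\eta}\right]^{-1/(2n)},\qquad s=-\beta\rho_0/\eta .
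\end{equation}
This is the Hubble function of \cite{BSS}, with $s=\beta/(\beta-c\eta)$ in terms of the integration constant $c$ used there. It obeys
\begin{equation}\label{eps}
\epsilon=\frac{3}{2n}(\eta+\beta\rho),\qquad \dot\epsilon=-3\beta\rho H\epsilon .
\end{equation}

By a \emph{transition model} we mean a solution that decelerates at some time and tends to de Sitter expansion. A de Sitter limit needs $\rho\to-\eta/\beta>0$, so $\eta<0$. By \eqref{eps}, $\epsilon$ is then positive and strictly decreasing. There are exactly two types:
\begin{itemize}
\item Type A has $n<0$, $0<s<1$, and $3\eta/(2n)>1$. In the past, $\rho\to0$ and $\epsilon\to3\eta/(2n)$. Here $F>0$ and $W<0$.
\item Type B has $n>0$ and $s>1$. Both $\rho$ and $\epsilon$ diverge at a finite redshift. Here $W>0$.
\end{itemize}
Both types are regular at all times. The fit reported in \cite{BSS} is of type A, with
\begin{equation}\label{fit}
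n=-2.9^{+0.066}_{-0.067},\qquad \eta=-2.5^{+0.06}_{-0.061},\qquad q_0=-0.56^{+0.04}_{-0.03},
\end{equation}
and $s\simeq0.66$.

Let $w=-1-\eta$. Then $\dot P/\dot\rho=\eta-1+2\beta\rho=w+\frac43n\epsilon$, and \eqref{defs} and \eqref{nu} give
\begin{equation}\label{pl}
\kappa=\frac1{2n-1},\qquad \frac\mu H=-2(n-1)\epsilon,\qquad
\frac\nu H=(1-4n)\epsilon-3w=3-\frac\epsilon\kappa-3\beta\rho .
\end{equation}

\section{Scalar Perturbations}\label{sec4}

In this section $f$ and $\Gamma$ are arbitrary and the background is regular. Matter consists of separately conserved perfect fluids, labeled by $I$, with $W_I=\rho_I+P_I\neq0$ and rest-frame sound speeds $c_I(t)$. Their scalar perturbations follow from the usual Lagrangian \cite{GM,CDNV}
\begin{equation}\label{Lm}
\mathcal L_I=P_I+\tfrac12W_I(\mathcal X_I-1)+\tfrac18W_I(c_I^{-2}-1)(\mathcal X_I-1)^2,\qquad \mathcal X_I=-(\partial\chi_I)^2,
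\end{equation}
where the coefficients are evaluated at $\chi_I=t+v_I$.

The background equations \eqref{model} do not say how the exchange term fluctuates. If it is uniform in the rest frame of the condensate, then $c_I^2=\partial p/\partial\rho=\alpha+2\beta\rho$. If \eqref{P} holds pointwise, then $c_I^2=\alpha-b^2+2\beta\rho$. Leaving $c_I$ free covers both cases.

\subsection{Quadratic Action}

Since $f_{QQ}\neq0$, we may replace $\frac12f$ by $-\frac12\varphi Q-\Lambda(\varphi)$, where the auxiliary field equals $-f_Q$ on shell. We choose the time coordinate so that $\varphi=F(t)$, as in \cite{Zhao}, and the spatial coordinates so that $\xi^i=x^i$. These algebraic conditions fix the gauge completely and can be imposed in the action. Writing $\xi=\xi^0$, we have $\hat\Gamma^i{}_{\mu\nu}=0$ and $\hat\Gamma^0{}_{\mu\nu}=\partial_\mu\partial_\nu\xi/\dot\xi$.

In terms of the lapse $N$, shift $N^i$, spatial metric $h_{ij}$, and extrinsic curvature $K_{ij}$, equation \eqref{QR} gives
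\begin{equation}
J^0=-\frac{2K}{N}-\frac{\partial_iN^i}{N^2}+\frac{g^{0i}\partial_i\dot\xi+g^{ij}\partial_i\partial_j\xi}{\dot\xi}.
\end{equation}
Integration by parts turns $-\frac12FQ$ into $\frac12FR-mJ^0$. The Gauss-Codazzi decomposition of $\frac12FR$ produces a term $-2mK/N$, which cancels the contribution of the first term of $J^0$. Hence $S=S_0+S_1$ exactly, with
\begin{align}
S_0&=\int N\sqrt h\left[\tfrac12F\left({}^{(3)}\!R+K_{ij}K^{ij}-K^2\right)-\Lambda+\mathcal L_m\right]d^4x,\\
S_1&=\int m\sqrt h\left[\frac{\partial_iN^i}{N}-\frac{N^i\partial_i\dot\xi+N^2g^{ij}\partial_i\partial_j\xi}{N\dot\xi}\right]d^4x .\label{S1}
\end{align}
By \eqref{fr}, $\Lambda=3FH^2-\rho$.

We parameterize the scalar perturbations by
\begin{gather}
N=1+A,\qquad N^i=\partial_i\nabla^{-2}(\sigma+\dot E),\qquad \xi=\bar\xi+\dot{\bar\xi}\,\pi,\nonumber\\
h_{ij}=a^2\left(e^{2\zeta}\delta_{ij}+2\partial_i\partial_j\nabla^{-2}E\right).
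\end{gather}
For a Fourier mode of wavenumber $k>0$ we write $\kb=k/a$ and
\begin{equation}\label{uXY}
u=\dot\zeta-HA,\qquad X=3\zeta+E-A+\dot\pi+\Gamma\pi,\qquad Y=\sigma+\dot E-\kb^2\pi .
\end{equation}

The linear part of $S_1$ is a spatial divergence. At second order, its three terms give $a^3m$ times
\begin{equation}
(3\zeta+E-A)(\sigma+\dot E)+(\dot\pi+\Gamma\pi)(\sigma+\dot E)+\kb^2\pi(A+\zeta-E-\dot\pi-\Gamma\pi)=XY+4\kb^2\pi\zeta .
\end{equation}

The action $S_0$ is therefore stationary on the background by itself. It is also invariant under spatial diffeomorphisms, so we may expand it with $E=0$ at fixed $\sigma$. Then ${}^{(3)}\!R=-a^{-2}e^{-2\zeta}[4\nabla^2\zeta+2(\partial\zeta)^2]$, and
\begin{equation}
N^2(K_{ij}K^{ij}-K^2)=-6\mathcal H^2+4\mathcal H\sigma+(\partial_iN^j)^2-\sigma^2,\qquad \mathcal H=NH+u-N^i\partial_i\zeta .
\end{equation}
The last two terms cancel on integration. After using \eqref{fr}, the gravitational part of $S_0$ contributes
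\begin{equation}
a^3F\left[-3u^2+2u\sigma+\kb^2(\zeta^2+2A\zeta)\right]+a^3e^{3\zeta}(A\rho-P).
\end{equation}
Each fluid contributes
\begin{equation}
a^3e^{3\zeta}\left[P_I(\chi_I)-A\rho_I(\chi_I)+W_I(\chi_I)\dot v_I\right]
+a^3W_I\left[\frac{(\dot v_I-A)^2}{2c_I^2}+v_I\sigma-\frac12\kb^2v_I^2\right].
\end{equation}
Since $\dot P_I=\dot W_I+3HW_I$, the terms carrying $e^{3\zeta}$ add up to $a^3\sum_IW_I(-3uv_I+\frac32\dot Hv_I^2)$ plus a total derivative. The full quadratic Lagrangian is thus
\begin{align}
\frac{L}{a^3}={}&F\left[-3u^2+2u\sigma+\kb^2(\zeta^2+2A\zeta)\right]+m\left[XY+4\kb^2\pi\zeta\right]\nonumber\\
&+\sum_IW_I\left[\frac{(\dot v_I-A)^2}{2c_I^2}-\frac12\kb^2v_I^2+v_I(\sigma-3u)+\frac32\dot Hv_I^2\right].\label{L}
\end{align}
For $\Gamma=-H$, the terms containing $\pi$ and $E$ agree with Eq.~(51) of \cite{Zhao} after translating the notation.

\subsection{Solution of the Constraints}

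Let $\Delta_I=W_I(\dot v_I-A)/c_I^2$ be the comoving density perturbation, and let $\Delta=\sum_I\Delta_I$. For dust, the fluid kinetic term in \eqref{L} is replaced by $\Delta_I(\dot v_I-A)$, and the equations below hold with $c_I=0$.

Varying $\sigma$, $A$, $E$, $\pi$, $\zeta$, and $v_I$ in turn gives
\begin{align}
&2Fu+mX+\textstyle\sum_IW_Iv_I=0,\label{E1}\\
&2F(\kb^2\zeta-H\sigma)=\Delta+m(Y+3HX),\label{E2}\\
&\dot X+\nu X=Y,\label{E3}\\
&\dot Y+(\nu-\Gamma)Y=\kb^2(4\zeta-X),\label{E4}\\
&a^{-3}\tfrac{d}{dt}(a^3F\sigma)=\kb^2\left[F(\zeta+A)+\dot F\pi\right],\label{E5}\\
&\dot\Delta_I+3H\Delta_I=W_I\left(\sigma-\kb^2v_I-3u+3\dot Hv_I\right).\label{E6}
\end{align}
We used \eqref{E1} to simplify \eqref{E2}, and both \eqref{E1} and \eqref{E3} to simplify \eqref{E5}.

Now put $\tau=\sigma/\kb^2$ and define
\begin{gather}
\Psi=H\tau-\zeta,\qquad \Phi=A-\dot\tau,\qquad \vartheta=\pi-\tau,\qquad V_I=v_I-\tau,\qquad V=\frac1W\sum_IW_IV_I,\nonumber\\
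U=-3u,\qquad Z=\kb^2\left[(1-\lambda)X-E+3\Psi\right].\label{new}
\end{gather}
Here $\Phi$ and $\Psi$ are the Bardeen potentials. Equations \eqref{E1}, \eqref{E2}, and \eqref{E5} become algebraic:
\begin{equation}\label{alg}
W(\tau+V)=\tfrac23FU-mX,\qquad 2F\kb^2\Psi=-\Delta-m(Y+3HX),\qquad \Phi=\Psi-\mu\vartheta .
\end{equation}
The three definitions \eqref{uXY} become
\begin{align}
\dot\Psi+H\Phi&=\dot H\tau+\tfrac13U,\label{d1}\\
\dot\vartheta+\Gamma\vartheta&=\kb^{-2}Z+\lambda(X-4H\tau)+\Phi,\label{d2}\\
\dot E&=Y+\kb^2\vartheta .\label{d3}
\end{align}

There is one more constraint. Apply $\mathsf d=d/dt+3H$ to the three terms of the middle equation in \eqref{alg}. Using \eqref{E3}, \eqref{E4}, \eqref{E6}, and \eqref{alg}, we find
\begin{align*}
\mathsf d(2F\kb^2\Psi)&=2\kb^2\left[F(\dot\Psi+H\Phi)+\dot F(\Psi+H\vartheta)\right],\\
\mathsf d\Delta&=\kb^2\left(W\tau-\tfrac23FU+mX\right)+(W+2F\dot H)U-3m\dot HX,\\
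\mathsf d[m(Y+3HX)]&=m\left[4\lambda HY+\kb^2(4H\tau-4\Psi-X)+3\dot HX\right].
\end{align*}
The sum must vanish. Since $W+2F\dot H=-2H\dot F$, this says
\begin{equation}\label{bianchi}
F\kb^2\left(\dot\Psi+H\Phi-\dot H\tau-\tfrac13U\right)+H\dot F\left(\kb^2\vartheta-U+\lambda Y\right)=0 .
\end{equation}
The first bracket is zero by \eqref{d1}, and therefore
\begin{equation}\label{hid}
\kb^2\vartheta=U-\lambda Y .
\end{equation}

Equations \eqref{alg} and \eqref{hid} express $\tau$, $\Psi$, $\Phi$, and $\vartheta$ in terms of $(X,U,Z,Y,V_I,\Delta_I)$. To close the system, we differentiate \eqref{hid} using \eqref{d2} and \eqref{E4}. We also differentiate the definition of $Z$ using \eqref{E3}, \eqref{d1}, and \eqref{d3}. This gives
\begin{align*}
\dot U&=Z+(1-4\lambda)\kb^2\Psi-(2H+\Gamma+\mu)(U-\lambda Y)+\left[\dot\lambda-\lambda(\nu-\Gamma)\right]Y,\\
\dot Z+2HZ&=\kb^2\left\{3\dot H\tau-\left[\dot\lambda+(1-\lambda)\nu\right]X-3H\Phi\right\}.
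\end{align*}
By \eqref{ids} and \eqref{alg},
\[
4H(\tau+V)=DU-(\kappa-1)X,\qquad 3\dot H(\tau+V)=-\kappa U+\tfrac34\kappa\mu X .
\]
We arrive at the following system, which is exact for all $k>0$:
\begin{subequations}\label{red}
\begin{align}
\dot X&=Y-\nu X,\\
\dot U&=Z+BY-(2H+\Gamma+\mu)U+(4\lambda-1)\left(\frac{\Delta}{2F}+\frac34\mu HX\right),\label{redU}\\
\dot Z&=-\kb^2\left(CX+\kappa U+3\dot HV+3H\Phi\right)-2HZ,\label{redZ}\\
\dot Y&=-\kb^2\left(\kappa X-DU+4HV+4\Psi\right)-(\nu-\Gamma)Y,\\
\dot V_I&=c_I^2\Delta_I/W_I+\Phi,\\
\dot\Delta_I&=-\kb^2W_IV_I-3H\Delta_I+W_I\left[U+3\dot H(V_I+\tau)\right].
\end{align}
\end{subequations}
The two new coefficients are
\begin{equation}
B=\dot\lambda-\lambda\nu+4\lambda(2\lambda-1)H+\left(2\lambda-\tfrac14\right)\mu,\qquad
C=\dot\lambda+(1-\lambda)\nu-\tfrac34\kappa\mu .
\end{equation}

No constraint remains on the initial data. To see this, take any solution of \eqref{red} and define the original fields by \eqref{new}, \eqref{alg}, and \eqref{hid}. The derivation of \eqref{bianchi} did not use \eqref{d1}, so \eqref{bianchi} now implies \eqref{d1}. Equation \eqref{redU} then implies \eqref{d2}, and \eqref{redZ} implies \eqref{d3}. Hence \eqref{uXY} and all of \eqref{E1}--\eqref{E6} hold.

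\subsection{Propagation Speeds}

Let $\bm y=(X,U,Z/k,Y/k,kV_I,\Delta_I)$. By \eqref{alg} and \eqref{hid}, the quantities $\tau$, $k\Psi$, and $k\Phi$ are $O(|\bm y|)$ for $k\geq1$. Thus \eqref{red} takes the form
\begin{equation}\label{sys}
\dot{\bm y}=\left[k\,\mathsf M(t)+\mathsf R(t,k)\right]\bm y,
\end{equation}
where $\mathsf R$ is bounded uniformly in $k\geq1$ on compact time intervals. The matrix $\mathsf M$ is block diagonal. Each fluid has a $2\times2$ block with eigenvalues $\pm ic_I/a$. The gravitational block is
\begin{equation}\label{block}
\begin{pmatrix}0&\mathsf K\\-a^{-2}\mathsf G&0\end{pmatrix},\qquad
\mathsf K=\begin{pmatrix}0&1\\1&B\end{pmatrix},\qquad
\mathsf G=\begin{pmatrix}C&\kappa\\ \kappa&-D\end{pmatrix}.
\end{equation}
Its eigenvalues are $\pm ic_+/a$ and $\pm ic_-/a$, where $c_\pm^2$ are the eigenvalues of $\mathsf{KG}$. This matrix has trace $\Sigma=2\kappa-BD$ and determinant $\Pi=\kappa^2+CD$. With $\frac34D\mu=\kappa-1$, we obtain
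\begin{subequations}\label{main}
\begin{align}
c_\pm^2&=\tfrac12\left(\Sigma\pm\sqrt{\Sigma^2-4\Pi}\right),\\
\Sigma&=1+\kappa-D\left[\dot\lambda-\lambda\nu+(2\lambda-1)(4\lambda H+\mu)\right],\\
\Pi&=\kappa+D\left[\dot\lambda+(1-\lambda)\nu\right].\label{Pi}
\end{align}
\end{subequations}
Two combinations will be useful:
\begin{align}
(1-c_+^2)(1-c_-^2)&=D\left[2\dot\lambda+(2\lambda-1)(4\lambda H+\mu-\nu)\right],\label{one}\\
\Sigma+\Pi&=1+2\kappa+D\left[\nu-(2\lambda-1)(4\lambda H+\mu)\right].\label{sum}
\end{align}

We now check, by standard arguments for hyperbolic systems \cite{KL}, that these speeds control the time-dependent system \eqref{sys}.

Suppose first that $c_I^2>0$ and $0<c_-^2<c_+^2$ on a compact interval. Each block of $\mathsf M$ then has simple imaginary eigenvalues, so a smooth change of basis makes $\mathsf M$ diagonal and anti-Hermitian. In that basis $k\mathsf M$ drops out of $d|\bm y|^2/dt$. Gronwall's inequality bounds $|\bm y(t)|/|\bm y(t_0)|$ independently of $k$.

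Suppose instead that one squared speed is negative or non-real at $t_0$. The largest real part $r$ of an eigenvalue of $\mathsf M(t_0)$ is then positive. Choose $r'\in(0,r)$ above all the smaller real parts. Choose a constant complex basis in which $\mathsf M(t_0)$ is triangular, with off-diagonal entries as small as needed. Split $\bm y=(\bm y_1,\bm y_2)$, where $\bm y_1$ belongs to the eigenvalues with real part $r$, and put $\mathcal J=|\bm y_1|^2-|\bm y_2|^2$.

The diagonal part of $\mathsf M(t_0)$ contributes at least $2k\delta|\bm y|^2$ to $\dot{\mathcal J}-2kr'\mathcal J$, where $\delta>0$ is the distance from $r'$ to the set of real parts. The off-diagonal part, $\mathsf M(t)-\mathsf M(t_0)$, and $\mathsf R/k$ together have norm below $\delta$ when $t$ is near $t_0$ and $k$ is large. Hence $\dot{\mathcal J}\geq2kr'\mathcal J$. Data with $\bm y_2(t_0)=0$ therefore obey
\begin{equation}\label{grow}
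|\bm y(t)|\geq e^{kr'(t-t_0)}|\bm y(t_0)|
\end{equation}
on an interval that does not depend on $k$. We call this a \emph{gradient instability}. It exceeds every power of $k$, so the linear Cauchy problem is ill posed in Sobolev spaces. We have shown the following.

\begin{result}\label{r1}
On a regular background, the squared speeds of the scalar modes are the $c_I^2$ and the two values $c_\pm^2$ in \eqref{main}. The latter depend only on $f$, $H(t)$, and $\Gamma(t)$. If any squared speed is negative or non-real, there is a gradient instability. This happens in particular if $\Pi<0$ or $\Sigma<0$. If all $c_I^2>0$ and $0<c_-^2<c_+^2$, the evolution of $\bm y$ is bounded uniformly in $k\geq1$ on compact time intervals.
\end{result}

The unstable modes reach the metric. Since $D\neq0$, every eigenvector of \eqref{block} with nonzero eigenvalue has $Y\neq0$, and $Y$ sources $\Psi$ through \eqref{alg}. Formally discarding $X$, $Y$, and $\vartheta$ in \eqref{alg} gives the familiar quasi-static equations $2F\kb^2\Psi=-\Delta$ and $\Phi=\Psi$ of \cite{BHKP}. That approximation thus omits the modes which can grow.

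A small departure from general relativity does not make the growth rate small. For $f\propto Q^n$ with dust and $\Gamma=0$, the limit $n\to1$ gives $\Sigma\to5/3$ and $\Pi\to4/3$, so that $c_\pm^2\to(5\pm i\sqrt{23})/6$.

\subsection{Sign of the Energy}

We test for ghosts with the symplectic form, because this test does not depend on which variables are treated as coordinates and which as momenta. The canonical one-form of \eqref{L}, simplified with \eqref{E1}, is
\begin{equation}
\Theta=a^3\Big[(3mX+2F\sigma)\,d\zeta+mX\,dE+mY\,d\pi+\sum_I\Delta_I\,dv_I\Big].
\end{equation}
Substituting \eqref{new} and using \eqref{E2}, we get
\begin{equation}
\Theta=a^3\Big[F\kb^2\,d(H\tau^2-2\tau\Psi)+mX\,d(E-3\Psi)+mY\,d\vartheta+\sum_I\Delta_I\,dV_I\Big].
\end{equation}
Now insert $E-3\Psi=(1-\lambda)X-Z/\kb^2$ and \eqref{hid}. Up to an exact form,
\begin{equation}\label{theta}
\Theta=\frac{a^3m}{\kb^2}\left(Z\,dX+Y\,dU\right)+a^3\sum_I\Delta_I\,dV_I .
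\end{equation}

The momenta conjugate to $\bm X=(X,U)$ are therefore $\bm P=(a^3m/\kb^2)\bm Z$, where $\bm Z=(Z,Y)$. The block \eqref{block} is generated by the Hamiltonian
\begin{equation}\label{ham}
\mathcal E=\frac{a^3m}{2\kb^2}\left(\bm Z^T\mathsf K\bm Z+\kb^2\bm X^T\mathsf G\bm X\right).
\end{equation}
Since $\det\mathsf K=-1$, this is indefinite for either sign of $m$.

Suppose that $0<c_-^2<c_+^2$. A mode of \eqref{block} with positive frequency $\omega_\pm=c_\pm\kb$ has $\bm X=i\mathsf K\bm Z_\pm/\omega_\pm$, where $\bm Z_\pm$ is a real eigenvector of $\mathsf{GK}$. Its Klein-Gordon norm is
\begin{equation}
i\left(\bm X^\dagger\bm P-\bm P^\dagger\bm X\right)=\frac{2a^3m}{\kb^2\omega_\pm}\,\bm Z_\pm^T\mathsf K\bm Z_\pm .
\end{equation}
A ghost is a mode for which this norm is negative. Because $\mathsf{KGK}$ is symmetric and $c_+^2\neq c_-^2$, we have $\bm Z_+^T\mathsf K\bm Z_-=0$. It follows that
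\begin{equation}
(\bm Z_+^T\mathsf K\bm Z_+)(\bm Z_-^T\mathsf K\bm Z_-)=\det\mathsf K\,\left[\det(\bm Z_+,\bm Z_-)\right]^2<0 .
\end{equation}

\begin{result}\label{r2}
On every regular background, the short-wavelength energy \eqref{ham} is unbounded below. If $0<c_-^2<c_+^2$, exactly one of the two gravitational scalars is a ghost.
\end{result}

\section{Stability of the EBEC Model}\label{sec5}

\subsection{The Best Fit Model}

The connection of \cite{BSS} has $\Gamma=0$, so $\lambda=3/4$. Inserting \eqref{pl} into \eqref{main} gives
\begin{equation}\label{G0}
\Pi=\kappa\left[\frac43-\frac{\dot P}{\epsilon\dot\rho}\right]=\kappa\left[\frac43(1-n)-\frac w\epsilon\right],\qquad
\Sigma=-\kappa\left[\frac{2n+1}{3}+\frac{2+3w}{\epsilon}\right].
\end{equation}

For type A we have $\kappa<0$, and $\dot P/\dot\rho\to\eta-1<0$ in the past. Hence $\Pi<0$ at early times.

For type B, $\epsilon\to\infty$ in the past. Then $\Pi\to\frac43\kappa(1-n)$, which is negative for $n<\frac12$ and for $n>1$. In the remaining range $\frac12<n<1$, we have $\Sigma\to-\kappa(2n+1)/3<0$.

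More precisely, a type A model has $\Pi<0$ exactly when
\begin{equation}\label{thr}
1+q>\frac{3w}{4(1-n)} .
\end{equation}
The right side equals $0.29$ at the central values \eqref{fit}, and stays below $0.31$ across the quoted intervals. The left side is at least $0.41$ today and increases with redshift.

\begin{result}\label{r3}
With $\Gamma=0$, every transition model has a gradient instability throughout an initial epoch, whatever the sound speed of the condensate. For parameters in the intervals \eqref{fit}, the instability is present at every $z\geq0$.
\end{result}

Table~\ref{tab} lists the speeds. For $k=0.1\,{\rm Mpc}^{-1}$ and $H_0=72\,{\rm km\,s^{-1}Mpc^{-1}}$, the leading-order growth rate $|c_-|k$ is about $150H_0$ today.

\subsection{A Connection Without Gradient Instability}

The Hubble function does not depend on $\Gamma$, so we can change the connection without changing the fit. Take
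\begin{equation}\label{rep}
\bar\xi=\int\frac aH\,dt,\qquad\text{that is,}\qquad \Gamma=H-\frac{\dot H}{H},\qquad \lambda=1+\frac\epsilon4 .
\end{equation}
Equations \eqref{eps} and \eqref{pl} give
\begin{equation}
\dot\lambda=-\frac34\beta\rho\,\epsilon H,\qquad
\dot\lambda+(1-\lambda)\nu=\frac{\epsilon H}{4}\left(\frac\epsilon\kappa-3\right),\qquad
4\lambda H+\mu-\nu=(1+2\epsilon+3\beta\rho)H .
\end{equation}
Equations \eqref{Pi} and \eqref{one} then reduce to
\begin{equation}\label{rep2}
c_+^2c_-^2=\frac\epsilon3,\qquad
(1-c_+^2)(1-c_-^2)=\frac{2\left[(2+\epsilon)(1+2\epsilon)+6\beta\rho\right]}{3(2n-1)\epsilon}.
\end{equation}
For type A, the polynomial $x^2-\Sigma x+\Pi$ is thus positive at $x=0$ and negative at $x=1$. It has one root in $(0,1)$ and one root above $1$.

\begin{result}\label{r4}
With the connection \eqref{rep}, every type A model has $0<c_-^2<1<c_+^2$ at all times. If the condensate has a positive squared rest-frame sound speed, the scalar evolution is bounded uniformly in $k\geq1$ on every compact time interval. This covers $c_I^2=\alpha+2\beta\rho$ with $\alpha\geq0$.
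\end{result}

The values of $q_0$, the transition redshift, and the likelihood of \cite{BSS} carry over unchanged. The tensor modes are luminal and have positive energy because $F>0$ \cite{GBJK}.

This connection cures only the gradient instability. One scalar is superluminal, and its speed diverges in the de Sitter limit. The ghost of Result~\ref{r2} also remains. Moreover, since $W<0$, a positive $c_I^2$ gives the condensate itself a negative kinetic term in \eqref{L}.

\begin{table}[h]
\caption{Squared speeds from \eqref{G0} and \eqref{rep2}, for $n=-2.9$ and $\eta=-2.5$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & \multicolumn{2}{c}{$\Gamma=0$} & \multicolumn{2}{c}{$\Gamma=H-\dot H/H$}\\
Epoch & $q$ & $c_-^2$ & $c_+^2$ & $c_-^2$ & $c_+^2$\\ \hline
Today & $-0.56$ & $-0.13$ & $2.06$ & $0.034$ & $4.34$\\
Transition & $0$ & $-0.46$ & $1.18$ & $0.14$ & $2.41$\\
$z\to\infty$ & $0.29$ & $-0.56$ & $1.06$ & $0.20$ & $2.12$
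\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Arbitrary $f(Q)$ Functions}

Type A models violate the null energy condition. We now consider matter that respects it, and allow any $f$. Take a background that is regular at all late times and satisfies
\begin{equation}\label{dS}
H\to H_*>0,\qquad W\to0^+,\qquad \dot P/\dot\rho\to w .
\end{equation}
We call the limit \emph{nondegenerate} if $f$ is smooth near $Q_*=6H_*^2$, with $F>0$, $f_{QQ}\neq0$, and $f_Q+2Qf_{QQ}\neq0$ at $Q_*$.

In that case $\kappa$ tends to a finite value different from $1$, and $\epsilon=\kappa W/(2FH^2)\to0$. Since $F$ and $\kappa$ are smooth functions of $Q$, both $\dot F$ and $\dot\kappa$ tend to zero. Equations \eqref{defs} and \eqref{nu} give
\begin{equation}\label{lim}
\mu/H\to0,\qquad \nu/H\to-3w,\qquad DH\to+\infty .
\end{equation}

For $\Gamma=0$, equation \eqref{main} becomes $\Sigma=1+\kappa-DH\left[\frac34(2+3w)+o(1)\right]$. This tends to $-\infty$ if $w>-\frac23$.

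Now let $\Gamma$ be arbitrary and let $w>0$. Suppose that there is no gradient instability after some time, so that $\Sigma\geq0$ and $\Pi\geq0$. Equation \eqref{sum} gives
\begin{equation}
(2\lambda-1)\left(4\lambda+\frac\mu H\right)\leq\frac\nu H+\frac{1+2\kappa}{DH}\longrightarrow-3w<0 .
\end{equation}
This forces $\lambda<\frac12$ at late times. Equation \eqref{Pi} then gives
\begin{equation}
\frac{d\lambda}{d\ln a}\geq-(1-\lambda)\frac\nu H-\frac{\kappa}{DH}\geq w
\end{equation}
at late times, because $1-\lambda>\frac12$ and $-\nu/H\to3w$. Since $a\to\infty$, we get $\lambda\to+\infty$, which is a contradiction.

\begin{result}\label{r5}
Let the background approach a nondegenerate de Sitter state as in \eqref{dS}. If $\Gamma=0$ and $w>-\frac23$, there is a gradient instability at all sufficiently late times. If $w>0$, then for every $\Gamma(t)$ a gradient instability occurs at arbitrarily late times.
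\end{result}

The first statement includes universes whose late-time matter is dust. The second includes a universe filled with non-interacting EBEC dark matter with $\alpha>0$, for which $\rho\to0$ and $w=\alpha$. It also includes the type B models with $n>\frac12$ and $\eta<-1$.

\section{Conclusion}\label{sec6}

In this article, we reduced the linear scalar perturbations on the coincident branch of $f(Q)$ cosmology to the unconstrained system \eqref{red}. This gave the closed formula \eqref{main} for the speeds of the two gravitational scalars. The formula holds for any $f$, any connection of the branch, and any set of perfect fluids on a regular background. It uses only background quantities, so it can be applied directly to other fitted models.

For the EBEC model of \cite{BSS}, a positive fluid sound speed does not imply stability. With the original connection, the best fit has a gradient instability over the entire observed range of redshift. The connection \eqref{rep} removes this instability at all times and preserves the fitted expansion history. For matter that obeys the null energy condition and has $w>0$, no connection of the branch can do the same near a nondegenerate de Sitter state.

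On every regular background the short-wavelength energy is unbounded below. This strengthens the alternative ``strong coupling or ghost'' of \cite{GBJK,HHK,BJK}, since the coincident branch is strongly coupled and also carries negative energy at linear order. If $F$, $W$, and $\dot H$ are nonzero, positive energy requires $f_{QQ}=0$ over the range of $Q$ traversed. On that range the theory is general relativity with a cosmological constant.

These results concern the linearized equations, which is also the level at which the sound speed criterion applies. They do not describe the nonlinear outcome of the instability or the strongly coupled modes. They also do not cover the other connection branches, or matter that couples directly to the connection.

\textbf{Data availability:} No data were analyzed and no fit was repeated. The numerical values come from evaluating closed formulas at the parameters published in \cite{BSS}.

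\end{document}
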